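\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SU}{\on{SU}}
\newcommand{\PSU}{\on{PSU}}
\newcommand{\SO}{\on{SO}}
\newcommand{\PSO}{\on{PSO}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\pt}{\on{pt}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The twisted $K$-theory of a compact simple Lie group}
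\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-theory of every compact, connected simple Lie group,
twisted by any gerbe of non-zero level. The group need not be simply
connected. For primitive twists we do the same for all compact,
connected Lie groups. The main point is that these gerbes, although
of infinite order, become invisible to $K$-theory with suitable finite
coefficients.
\end{abstract}
\maketitle

\section{Introduction}
Suppose $G$ is a compact, simple, simply connected Lie group of rank
$r$, and $Z$ a subgroup of its center. A gerbe over $G/Z$, with
Dixmier-Douady class $\tau\in H^3(G/Z,\Z)$, pulls back to some power
$k$ of the basic gerbe over $G$ constructed by Meinrenken \cite{Me}. We
call $k$ the {\em level}. Explicit models for the gerbes over $G/Z$
were given by Gaw\c{e}dzki-Reis \cite{GR}. These gerbes are the
backgrounds of the Wess-Zumino-Witten model, and the pre-quantized
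conjugacy classes of \cite{Me} are its simplest D-branes. The charges
of D-branes take values in the twisted $K$-theory $K^*_\tau(G/Z)$. The
purpose of this paper is to determine these groups.

For $Z=\{1\}$ the problem has a long history, beginning with
Fredenhagen-Schomerus \cite{FS}, Maldacena-Moore-Seiberg \cite{MMS} and
unpublished work of Hopkins. Douglas \cite{Do} proved that the answer
is a cyclic group tensored with an exterior algebra on $r-1$
generators. Braun \cite{Br} obtained this from a conjecture on fusion
rings, together with the formula of Bouwknegt-Dawson-Ridout \cite{BDR}
for the order of the cyclic group:
\begin{equation}\label{eq:c}
c_G(k)=\frac{|k|}{\gcd(k,y_G)}.
\end{equation}
Here $y_G=\on{lcm}(1,\ldots,h-1)$, with $h$ the Coxeter number, except
that $y_G$ is half this number if $G=\Sp(r)$ and $r$ is not a power of
$2$.

For $Z\not=\{1\}$, only groups of rank at most two seem to have been
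treated. The case of $\SO(3)$ is due to Braun and Sch\"afer-Nameki
\cite{BS}, while $\PSU(3)$ and $\SO(5)$ were studied by
Mathai-Rosenberg \cite{MR} and Rosenberg \cite{Ro}. On the side of
conformal field theory, Gaberdiel-Gannon \cite{GG1,GG2} found that the
charges of symmetric branes on $\SU(n)/Z$ form a group that is in
general not cyclic. The corresponding $K$-groups have not been
available for comparison.

To state the answer, let $d(z)$ for $z\in Z$ be the greatest common
divisor of the dimensions of those fundamental representations on which
$z$ acts non-trivially. Thus $d(1)=0$. If the order of $z$ is not a
prime power then $d(z)=1$. For $z$ of order $p^a>1$ the values are as
follows, with $n_p$ denoting the largest power of $p$ that divides $n$.
$$
\begin{array}{c||c|c|c|c|c|c}
G&\SU(n)&\Spin(2r+1)&\Sp(r)&\Spin(2r)&E_6&E_7\\
\hline\hline\rule{0mm}{5mm}
d(z)&n_p/p^{a-1}&2^r&(2r)_2&2^{r-1}\mbox{ or }(2r)_2&27&8
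\end{array}
$$
For $\Spin(2r)$ the first value applies if $z$ acts trivially on
$\R^{2r}$, and the second otherwise. A class $\tau$ on a group is
{\em primitive} if its pull-back under multiplication is
$\on{pr}_1^*\tau+\on{pr}_2^*\tau$.

\begin{theorem}\label{th:simple}
Let $G$ be compact, simple and simply connected, of rank $r\ge 2$. Let
$\tau\in H^3(G/Z,\Z)$ have level $k\not=0$, and put $c=c_G(k)$. Then
each of $K^0_\tau(G/Z)$ and $K^1_\tau(G/Z)$ is a direct sum of
$2^{r-2}$ copies of
$$ \cK=\bigoplus_{z\in Z}\Z/\gcd(c,d(z)),$$
subject to the following two modifications.
\begin{enumerate}
\item[(a)] If $G/Z=\PSU(2^\nu)$ and $c$ is even, replace $c$ by $c/2$ in
the summands for which $z$ does not generate $Z$.
\item[(b)] If $G/Z=\PSO(4l)$ and $\tau$ is not primitive, keep only the
summand $z=1$.
\end{enumerate}
\end{theorem}

In rank one the Atiyah-Hirzebruch spectral sequence gives the answer
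directly: the pair $(K^0_\tau,K^1_\tau)$ is $(0,\Z/k)$ for $\SU(2)$,
and $(\Z/2,\Z/\frac k2)$ for $\SO(3)$.

For primitive twists, which include all twists transgressed from the
classifying space, we can treat any compact, connected Lie group $H$.
Write its commutator subgroup as $G/Z$, where now $G=\prod_i G_i$ is a
product of simply connected simple groups, and define $d(z)$ as before.
A class $\tau\in H^3(H,\Z)$ has a level $k_i$ on each factor. Assume
these are not all zero, and put
$$c_i=c_{G_i}(k_i),\qquad c=\gcd\nolimits_i\, c_i.$$
Let $w:\,Z\to\{\pm1\}$ be the central character of
$\bigotimes_i\wedge^{n_i/2}\C^{n_i}$, where $i$ runs over the factors
$G_i=\SU(n_i)$ such that $n_i$ is a power of $2$ and $c_i/c$ is odd.

\begin{theorem}\label{th:prim}
Let $H$ have rank $r\ge2$, and suppose $\tau$ is primitive. Put $e=c/2$
if $4$ divides $c$ and $w$ is non-trivial, and $e=c$ otherwise. Then
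the class of a point in twisted $K$-homology has order $e$, and each of
$K^0_\tau(H)$ and $K^1_\tau(H)$ is a direct sum of $2^{r-2}$ copies of
$\bigoplus_{z\in Z}\Z/\gcd(e,d(z))$.
\end{theorem}

Both results concern the additive structure. We do not treat
non-primitive twists on groups that are not simple.

The method is easiest to see for the $p$-torsion of $\PSU(p)$, with $p$
an odd prime. The twisted $K$-homology at level $k$ is a module over
that of $\SU(p)$, and this shows that its $p$-torsion is annihilated by
$k_p$. Hence little is lost by passing to coefficients $\Z/k_p$. At
level $p$ the twist is primitive, so that the twisted $K$-homology
carries a product. A fixed point argument shows that it has non-zero
$p$-torsion, which forces the order of the unit to be divisible by $p$.
Dually, there is a twisted $K$-class mod $p$ of rank one. We show that
its $p^j$-th power lifts to a class mod $p^{j+1}$, at level $p^{j+1}$.
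Multiplication by such a class identifies twisted and untwisted
$K$-theory mod $k_p$. The untwisted theory can be computed from a
Koszul complex, as in the work of Hodgkin \cite{Ho2} and Held-Suter
\cite{HS}.

Section \ref{sec:mod} develops these ideas for general spaces. Section
\ref{sec:flat} contains the Koszul computation, and explains how to
recover the integral groups. In Section \ref{sec:sc} we establish the
two facts that we need about the basic gerbe, and in Section
\ref{sec:main} we prove the theorems. The obstruction responsible for
the special behavior of $\SU(2^\nu)$ is computed in the Appendix.

\section{Twisted $K$-theory with finite coefficients}\label{sec:mod}

\subsection{Twists}\label{subsec:twists}
Apart from classifying spaces, all spaces are connected finite
complexes. We work with modules over the spectrum $KU$, and write $M/f$
for the cofiber of an endomorphism $f$ of $M$. Two standard facts will
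be used throughout. First, a $KU$-module with finitely generated
homotopy groups is a direct sum of shifts of $KU$ and of modules
$KU/a$. Second, since $\pi_1(KU/m)=0$, multiplication by $m$ is null
on $KU/m$, and $KU/m$ has a product with a two-sided unit. We denote by
$\Ex[n]$ the exterior algebra over $\Z$ on $n$ odd generators.

A class $\tau\in H^3(X,\Z)$ determines a local system $\cL_\tau$ of
invertible $KU$-modules over $X$, by means of an infinite loop map
$K(\Z,3)\to BGL_1(KU)$; see \cite{ABG}. The groups $K^*_\tau(X)$ and
$K^*_\tau(X;\Z/m)$ are the homotopy groups of the modules of sections
of $\cL_\tau$ and $\cL_\tau/m$. The dual of the module of sections of
$\cL_\tau$ defines the twisted $K$-homology $K_*^\tau(X)$, which
contains the {\em point class} $[\pt]\in K_0^\tau(X)$. By the first
fact above, the natural map
\begin{equation}\label{eq:uct}
K^0_\tau(X;\Z/m)\to \Hom(K_0^\tau(X),\Z/m)
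\end{equation}
is onto, and $K^{i+1}_\tau(X)\cong K_i^\tau(X)$ if the twisted
$K$-homology is finite.

At the prime $2$ we also need graded twists \cite{DK}. These are pairs
$(w,\tau)$ with $w\in H^1(X,\Z/2)$. The local system of $(w,\tau)$ is
$\cL_\tau\wedge S^{\ell-1}$, where $\ell$ is the real line bundle with
class $w$. The tensor product of local systems corresponds to the
addition
$$ (w,\tau)+(w',\tau')=(w+w',\ \tau+\tau'+\on{Bock}(ww')),$$
with $\on{Bock}$ the integral Bockstein. From now on a {\em twist} is
such a pair, usually denoted by a single letter. We call $w$ its
{\em grading}, and call the twist {\em ordinary} if $w=0$.

\begin{lemma}\label{lem:cover}
Let $\tilde X\to X$ be a regular covering whose deck group is an
abelian $p$-group, and $\tau$ a twist on $X$. If
$K^*_\tau(\tilde X)_{(p)}\not=0$, then $K^*_\tau(X)_{(p)}\not=0$.
\end{lemma}
\begin{proof}
We may assume that the deck group is generated by an element $z$ of
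order $p$. Suppose $K_\tau^*(X)_{(p)}=0$. By the Gysin sequence, the
same holds for the circle bundle $\tilde X\times_{\Z/p}S^1$ over $X$.
This space is the mapping torus of $z$, so the Wang sequence shows that
$1-z^*$ is bijective on $K^*_\tau(\tilde X)_{(p)}$. Since $1-z$ lies in
the maximal ideal of the local ring $\Z_{(p)}[\Z/p]$, that group
vanishes by Nakayama's lemma.
\end{proof}

\subsection{Orientations}
\begin{definition}
An {\em orientation mod $m$} of a twist $\tau$ is a class
$\xi\in K^0_\tau(X;\Z/m)$ whose restriction to a point generates
$\Z/m$.
\end{definition}

Multiplication by $\xi$ is a map from the constant local system $KU/m$
to $\cL_\tau/m$, and is an equivalence on each fiber. For every twist
$\theta$ we therefore obtain an isomorphism of $K^*(X)$-modules
\begin{equation}\label{eq:thom}
K^*_\theta(X;\Z/m)\cong K^*_{\theta+\tau}(X;\Z/m).
\end{equation}
In particular, the twists that are orientable mod $m$ form a group.
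Orientability is preserved by pull-back, and by passing to a divisor of
$m$. If $\tau$ is orientable mod $m$ and $[\pt]$ has finite order, then
this order is divisible by $m$.

An orientation has a secondary class $y_\xi\in K^1(X;\Z/m)$. It is the
class that corresponds under \eqref{eq:thom} to the reduction mod $m$
of the integral Bockstein of $\xi$.

\begin{example}[Suspensions]\label{ex:susp}
Let $Y$ have only even cells, and let $\tau$ be the ordinary twist on
the unreduced suspension $\Sigma Y$ with transition line bundle
$N\to Y$. By Mayer-Vietoris, the module of sections of $\cL_\tau$ is
the fiber of the map from $KU$ to the reduced $K$-theory spectrum of
$Y$ given by $N-1$. Hence $\tau$ is orientable mod $m$ if and only if
$N-1$ is divisible by $m$ in $K^0(Y)$. In that case
$$ y_\xi=\pm\frac{N-1}{m}\ \in\ \tilde K^0(Y)/m=K^1(\Sigma Y;\Z/m).$$
\end{example}

The next result is a twisted form of the familiar behavior of $p$th
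powers under Bockstein operators (cf. Browder \cite{Bro} and Araki-Toda
\cite{AT}).

\begin{proposition}\label{prop:frob}
Let $m>1$ be a power of a prime $p$. If an ordinary twist $\tau$ is
orientable mod $m$, then $p\tau$ is orientable mod $pm$.
\end{proposition}
\begin{proof}
Write $A=KU/m$ and $\bar A=KU/p$. Let $x\mapsto\bar x$ be the reduction
map, and $\delta:\,A\to\Sigma\bar A$ the connecting map of
$KU/p\to KU/pm\to KU/m$. Choose unital products on $A$ and $\bar A$.
For odd $p$ we take them homotopy associative and commutative, with the
reduction map multiplicative; this is possible by
\cite[Theorem 2.6]{St}. Since ordinary twists come from an
Eilenberg-MacLane spectrum, the flip on $\cL_\tau\otimes\cL_\tau$ is
homotopic to the identity. We may therefore permute factors in products
of classes twisted by multiples of $\tau$, just as in the untwisted
case.

A map $A\otimes A\to\Sigma\bar A$ is determined by its restrictions
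along the two unit maps $A\to A\otimes A$. Indeed, $A\otimes A$ is
obtained from $A\cup_{KU}A$ by attaching a 2-cell, and $\pi_1\bar A=0$.
Moreover, a map $A\cup_{KU}A\to\Sigma\bar A$ is determined by its two
restrictions, because $[A,\bar A]\to[KU,\bar A]$ is onto. Comparing
restrictions, we find
$$ \delta(xx')=\delta x\cdot\bar x'+\delta x'\cdot\bar x$$
for even classes $x,x'$. If $\xi$ is an orientation, it follows that
$\delta(\xi^p)=p\,\delta\xi\cdot\bar\xi^{\,p-1}=0$. (For $p=2$ this is
immediate, and for odd $p$ use induction on the exponent.) Thus $\xi^p$
lifts to $K^0_{p\tau}(X;\Z/pm)$, and any lift is an orientation.
\end{proof}

The Proposition is false for graded twists. This is the origin of the
exceptions involving $\SU(2^\nu)$.

\subsection{Group actions}
The use of Pontryagin products in this subject goes back to Hopkins and
Douglas \cite{Do}. We need very little of their structure.

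\begin{proposition}\label{prop:prim}
Let $H$ be a compact, connected Lie group, and $\sigma$ a twist on $H$
whose point class has finite order $e$.
\begin{enumerate}
\item[(a)] Let $a:\,H\times X\to X$ be an action, and $\tau$ a twist on
$X$ with $a^*\tau=\on{pr}_1^*\sigma+\on{pr}_2^*\tau$. Then $e$
annihilates $K_*^\tau(X)$ and $K^*_\tau(X)$.
\item[(b)] If $\sigma$ is primitive, then $e$ annihilates
$K^*_\sigma(H)$, and $\sigma$ is orientable mod $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
An isomorphism between the local systems in (a) defines a pairing
$K_0^\sigma(H)\otimes K_*^\tau(X)\to K_*^\tau(X)$. Over $\{1\}\times X$
it restricts to an automorphism of $\cL_\tau$. Hence $[\pt]$ acts
invertibly, which proves (a). For (b), apply (a) to left multiplication.
Then $K_0^\sigma(H)$ is a $\Z/e$-module, in which $[\pt]$ generates a
free submodule. As $\Z/e$ is self-injective, there is a homomorphism
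$K_0^\sigma(H)\to\Z/e$ taking $[\pt]$ to $1$. Its pre-images under
\eqref{eq:uct} are orientations.
\end{proof}

If $H$ is simply connected, hence 2-connected, the K\"unneth formula
shows that the equation in (a) holds for every $\tau$, with $\sigma$
the pull-back of $\tau$ under an orbit map.

\section{Flat twists}\label{sec:flat}
In this Section $G$ is compact and simply connected of rank $r$, but
not necessarily simple. We let $Z$ be a central $p$-subgroup, and $m$ a
power of $p$. All spectra and $K$-groups are completed at $p$. A twist
on $G/Z$ is {\em flat} if it is pulled back from $BZ$.

\subsection{The Koszul model}\label{subsec:koszul}
We use a version of Hodgkin's K\"unneth theorem \cite{Ho2} on the level
of spectra. Let $V_1,\ldots,V_r$ be the fundamental representations,
$d_j$ their dimensions, and $\chi_j:\,Z\to\on{U}(1)$ their central
characters. By \cite{Ho1}, $K^*(G)$ is the exterior algebra on the odd
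classes $\beta_j$ defined by the $V_j$. Let $R=KU^{BZ}$. By the
completion theorem \cite{AS}, $\pi_0R=R(Z)\otimes\Z_p$ and $\pi_1R=0$.

Pull back $V_j-d_j\in K^0(BG,\pt)$ under the map of pairs
$(BZ,G/Z)\to(BG,\pt)$, to obtain a class $b_j\in K^0(BZ,G/Z)$. Its
image in $\pi_0R$ is
$$ f_j=d_j(\chi_j-1),$$
and its restriction to a fiber of $G/Z\to BZ$ is $\beta_j$.

For the rest of this Section assume $|Z|<2^r$. Order the $V_j$ so that
$(d_1)_p\le\cdots\le(d_r)_p$. Let $Z_j$ be the common kernel of
$\chi_1,\ldots,\chi_j$, so that $Z_0=Z$ and $Z_r=\{1\}$, and put
$s_j=[Z_{j-1}:Z_j]$. The character $\chi_j^{s_j}$ is trivial on
$Z_{j-1}$, hence is a monomial in $\chi_1,\ldots,\chi_{j-1}$. By our
ordering this gives
\begin{equation}\label{eq:ideal}
d_j(\chi_j^{s_j}-1)\in(f_1,\ldots,f_{j-1})
\end{equation}
in $R(Z/Z_{j-1})\otimes\Z_p$. Since $\prod s_j=|Z|<2^r$, we may fix an
index $j_0$ with $s_{j_0}=1$. Then
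$f_{j_0}=\sum_{j<j_0}g_jf_j$ for some $g_j\in\pi_0R$.

For a twist $\theta$ on $BZ$, let $R^\theta$ be the $R$-module of
sections of $\cL_\theta$. With tensor products taken over $R$, put
$$ M=\bigotimes_{j\not=j_0}R/f_j,\qquad
E_\theta=\pi_*(R^\theta\otimes M/m).$$

\begin{lemma}\label{lem:gamma}
There is an odd class $\gamma\in K^*(G/Z)$, with $\gamma^2=0$, such
that for all flat twists $\theta$,
$$ K^*_\theta(G/Z)\cong\pi_*(R^\theta\otimes M)\otimes\Ex(\gamma),\qquad
K^*_\theta(G/Z;\Z/m)\cong E_\theta\otimes\Ex(\gamma)$$
as modules over the exterior algebra on $\gamma$.
\end{lemma}
\begin{proof}
The class $b_{j_0}-\sum g_jb_j$ has image zero in $\pi_0R$, so it is
the coboundary of an odd class $\gamma$ on $G/Z$. The pull-back of
$\gamma$ to $G$ is $\pm(\beta_{j_0}-\sum g_j(1)\beta_j)$. Like every
odd class in complex $K$-theory, $\gamma$ has square zero.

Regard $\cF=KU^G$ as a local system of algebras over $BZ$, and let
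$\one$ be the constant local system $KU$. The class $b_j$ provides an
extension of the unit $\one\to\cF$ to a map $\one/f_j\to\cF$. On a
fiber $f_j$ vanishes, and this map is given by the two classes
$1,\pm\beta_j$. Similarly $1,\gamma$ define a map
$\one\oplus\Sigma\one\to\cF$. The product of all these maps,
$$ \Big(\bigotimes_{j\not=j_0}\one/f_j\Big)\otimes(\one\oplus\Sigma\one)\to\cF,$$
is an equivalence on fibers by Hodgkin's description of $K^*(G)$.
Tensor it with $\cL_\theta$ or $\cL_\theta/m$ and take sections.
\end{proof}

\begin{lemma}\label{lem:E}
In each of the following cases, $E_\theta\cong B\otimes\Ex[r-1]$ as a
graded group, up to a shift.
\begin{enumerate}
\item[(a)] $\theta=0$, and $B=\bigoplus_{z\in Z}\Z/\gcd(m,d(z))$.
\item[(b)] $Z=\Z/2\times\Z/2$, $\theta$ is the non-zero element of
$H^3(BZ,\Z)$, and $B=\Z/m$.
\item[(c)] $G/Z=\PSU(n)$ with $n$ a power of $2$, $m=2$,
$\theta=(w,0)$ with $w\not=0$, and $B=(\Z/2)^{n/2}$.
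\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $R_j=KU^{B(Z/Z_j)}$, and let $M_j$ be the tensor product over
$R_j$ of the $R_j/f_i$ with $i\le j$, $i\not=j_0$. Then $M_0=KU$,
$M_r=M$ and $M_{j_0}=M_{j_0-1}$. For $j\not=j_0$ we have
$M_j=M_{j-1}\otimes_{R_{j-1}}R_j/f_j$.

The $R_{j-1}$-module $R_j$ is free on $1,\chi_j,\ldots,\chi_j^{s_j-1}$.
Row and column operations bring the matrix of $\chi_j-1$ to the form
$\on{diag}(1,\ldots,1,\chi_j^{s_j}-1)$. Hence
$$ R_j/f_j\simeq(R_{j-1}/d_j)^{s_j-1}\oplus R_{j-1}/d_j(\chi_j^{s_j}-1).$$
Any $f\in\pi_0R_{j-1}$ acts by zero on $R_{j-1}/f$. Indeed, this action
is induced by a square with all four sides equal to $f$. Since
$\pi_1R_{j-1}=0$, the homotopy filling the square is the constant one,
and so the action factors through the cofiber of the identity map. By
\eqref{eq:ideal}, in which $f_{j_0}$ is a redundant generator,
$d_j(\chi_j^{s_j}-1)$ therefore acts by zero on $M_{j-1}$. We obtain
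$$ M_j\simeq(M_{j-1}/d_j)^{s_j-1}\oplus M_{j-1}\oplus\Sigma M_{j-1}.$$
For a $KU$-module $N$ with finite homotopy groups,
$\pi_*(N/d)\cong(\pi_*N)/d\otimes\Ex[1]$. By induction, $\pi_*(M_j/m)$
is thus a group $B_j$ tensored with an exterior algebra on one
generator for each $i\le j$, $i\not=j_0$. Here
$$ B_0=\Z/m,\qquad B_j=(B_{j-1}/d_j)^{s_j-1}\oplus B_{j-1}.$$
On $Z_{i-1}\setminus Z_i$ we have $d(z)_p=(d_i)_p$, and this divides
$d_j$ for $j\ge i$. The recursion is therefore solved by
$B_j=\bigoplus\Z/\gcd(m,d(z))$, summed over representatives of $Z/Z_j$,
with the trivial coset represented by $1$. Now take $j=r$.

(b) The group $Z$ has just one irreducible projective representation
with class $\theta$. By the twisted completion theorem \cite{La},
$R^\theta\simeq KU$ as a $KU$-module. Hence $R^\theta\otimes M$ is
built from $2^{r-1}$ cells, with the parities of a basis of $\Ex[r-1]$.
Since $\theta$ is an ordinary twist of finite order, $K^*_\theta(G/Z)$
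has rank $2^r$. By Lemma \ref{lem:gamma} the rank of
$\pi_*(R^\theta\otimes M)$ equals the number of cells. So all attaching
maps vanish, and the claim follows.

(c) All $d_j$ are even, so all $f_j$ act by zero on $R/2$, and
$M/2\simeq R/2\otimes\Ex[r-1]$. Up to a shift, $\pi_*R^\theta$ is the
completed reduced equivariant $K$-theory of the sphere $S^\ell$. This
is the kernel of the surjective restriction map from $R(Z)$ to
$R(\ker w)$, completed at $2$. It is free of rank $n/2$.
\end{proof}

\subsection{Recovering the integral groups}
\begin{proposition}\label{prop:cancel}
Let $\tau$ be a twist on $G/Z$ such that $m$ annihilates the
$p$-completion of $K^*_\tau(G/Z)$. Suppose $\tau-\theta$ is orientable
mod $m$, for some flat twist $\theta$. Then this $p$-completion is
isomorphic to $E_\theta$ as a graded group, up to a shift.
\end{proposition}
\begin{proof}
Put $C=K^*_\tau(G/Z)$ and $U=K^*_\tau(G/Z;\Z/m)$. Since $mC=0$, there
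are exact sequences
$$ 0\to C^i\to U^i\to C^{i+1}\to 0.$$
They split as sequences of groups, as one sees by decomposing the
$KU$-module of sections. The composition $U^i\to C^{i+1}\to U^{i+1}$ is
a differential $D$, which anti-commutes with multiplication by
$\gamma$. On the other hand $U\cong E_\theta\otimes\Ex(\gamma)$, by
\eqref{eq:thom} and Lemma \ref{lem:gamma}.

Apply one of the additive functors $\Phi(A)=p^aA/p^{a+1}A$. On the
graded $\F_p$-vector space $\Phi U$ we obtain two anti-commuting
acyclic differentials $D,\gamma$, with kernels $\Phi C$ and
$\gamma\,\Phi E_\theta$. Over the algebraic closure of $\F_p$, consider
the differentials $sD+t\gamma$, and their ranks $\rho_0,\rho_1$ on the
even and odd parts. We always have $\rho_0+\rho_1\le\dim\Phi U^0$, with
equality for an acyclic differential. Each rank is also at most its
value for generic $(s,t)$. So both ranks take their generic values for
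every acyclic member of the family.

Consequently $\Phi C$ and $\gamma\,\Phi E_\theta$ have the same
dimension in each degree. Since this holds for all $a\ge0$, the finite
graded groups $C$ and $\gamma E_\theta$ are isomorphic.
\end{proof}

\section{The basic gerbe}\label{sec:sc}
In this Section $G$ is simple and simply connected, and $\tau$ is $k$
times the class of the basic gerbe. The two Propositions below are part
of the expected answer for $Z=\{1\}$. We prove them directly, since for
some groups the derivation of \eqref{eq:c} in \cite{Br} is conditional
(see the discussion in \cite{Ro}).

\subsection{Notation}
Let $T$ be a maximal torus, $\Lambda$ its integral lattice and
$P^\vee$ the coweight lattice. Using the basic inner product, for which
long roots have square length $2$, we have
$\Lambda\subset P^\vee\subset\Lambda^*$. For $k>0$ let $T_k\subset T$
be the finite subgroup $\frac1k\Lambda^*/\Lambda$.

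For a prime $p$, let $h_p$ be the dual Coxeter number $h^\vee$ if $p$
is the ratio of the square lengths of long and short roots. Otherwise
let $h_p=h$. Denote by $q$ the smallest power of $p$ with $q\ge h_p$.
One checks from the list of Coxeter numbers that $(y_G)_p=q/p$. Hence,
for $k\not=0$,
\begin{equation}\label{eq:cp}
c_G(k)_p=pk_p/q\ \mbox{ if }q\mid k,\qquad c_G(k)_p=1\ \mbox{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:regular}
$T_k$ contains a regular element of $p$-power order if and only if $q$
divides $k$.
\end{lemma}
\begin{proof}
Put $\Gamma=\Lambda^*$ in the first case of the definition of $h_p$,
and $\Gamma=P^\vee$ in the second. Then $\Gamma/P^\vee$ is a $p$-group,
while $\Lambda^*/\Gamma$ has order prime to $p$. It follows that
$\exp(\Gamma/k_p)$ is the product of the Sylow $p$-subgroup of $T_k$
and a central subgroup. It contains a regular element exactly if
$\Gamma/k_p$ meets the interior of the alcove. Testing on the sum of
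the fundamental weights, respectively coweights, this means
$k_p\ge h^\vee$, respectively $k_p\ge h$.
\end{proof}

\begin{remark}\label{rem:order}
Let $t\in G$ have finite order, and suppose $\chi(t)\equiv\chi(1)$ for
all $\chi\in R(G)$, modulo a prime of the algebraic integers over $p$.
Then the eigenvalues of $t$ in a faithful representation are congruent
to $1$, so that $t$ has $p$-power order. In particular, for any simply
connected $G$ and any central $z$, the prime $p$ divides $d(z)$ only if
$z$ has $p$-power order.
\end{remark}

\subsection{The order of the point class}
\begin{proposition}\label{prop:upper}
For $k\not=0$, the order $e$ of $[\pt]\in K_0^\tau(G)$ divides
$c_G(k)$.
\end{proposition}
\begin{proof}
Multiplication by $\tau$ is acyclic on the rational cohomology of $G$,
so $e$ is finite by the Atiyah-Hirzebruch spectral sequence. By
Proposition \ref{prop:prim}, $\tau$ and $-\tau$ are orientable mod $e$.
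Only this will be used below, so we may assume $k>0$.

For $\lambda\in\Lambda^*$ let $L_\lambda\to G/T$ be the associated line
bundle. Each $\mu\in P^\vee$ defines a map
$$\Sigma(G/T)\to G,\qquad (gT,s)\mapsto g\exp(s\mu)g^{-1}\quad(0\le s\le1).$$
The pull-back of the basic gerbe has transition line bundle
$L_{\pm\mu}$. Indeed, the pull-back of the basic 3-form under $\exp$
has a primitive whose restriction to the adjoint orbit of $\mu$ is
minus the symplectic form \cite[Section 6]{Me}. By Example
\ref{ex:susp}, $e$ divides all $L_\mu^k-1$ in $K^0(G/T)$. Let
$p^{a(k)}$ be the largest power of $p$ dividing all these elements. By
\eqref{eq:cp} it suffices to prove:
\begin{enumerate}
\item[(i)] $a(k)=0$ unless $q$ divides $k$,
\item[(ii)] $a(pk)\le a(k)+1$.
\end{enumerate}

(i) We use the relation with the fusion ideal from \cite{FS,BDR}. For
$\lambda\in\Lambda^*$, let $\chi_\lambda\in R(G)$ be given by the Weyl
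character formula. Its dimension is the Euler characteristic of
$L_\lambda$. If $a(k)>0$, it follows that
\begin{equation}\label{eq:dim}
\dim\chi_{\lambda+k\mu}\equiv\dim\chi_\lambda\pmod p,\qquad \mu\in P^\vee.
\end{equation}
Let $I\subset R(G)$ be the ideal of characters vanishing at all regular
elements of $T_k$. As is well known (see \cite{Be}), $I$ is spanned by
two kinds of elements: the $\chi_{\lambda+k\mu}-\chi_\lambda$ with
$\mu\in\Lambda$, and the $\chi_\lambda$ with
$\alpha\cdot(\lambda+\rho)\in k\Z$ for some root $\alpha$. Here $\rho$
is the half-sum of positive roots. For every root there is
$\mu\in P^\vee$ with $\alpha\cdot\mu=1$, and $\chi_\lambda=0$ if
$\alpha\cdot(\lambda+\rho)=0$. So \eqref{eq:dim} shows that elements of
both kinds lie in the maximal ideal $\mathfrak m$ of characters of
dimension divisible by $p$.

The ideal $I$ is a finite intersection of kernels of evaluation maps.
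Hence $\mathfrak m$ contains the kernel of evaluation at some regular
$t\in T_k$. Choosing a prime of the algebraic integers over the image
of $\mathfrak m$, Remark \ref{rem:order} shows that $t$ has $p$-power
order. Thus $q$ divides $k$, by Lemma \ref{lem:regular}.

(ii) Put $a=a(k)$, and choose $u=L_\mu^k$ such that $u-1$ is not
divisible by $p^{a+1}$. The skeletal filtration $F^j$ of $K^0(G/T)$ is
multiplicative and has free quotients. We may therefore write
$u=1+p^{a+1}v+p^av'$, where $v\in F^1$, and where $v'\in F^j$, for some
$j\geq1$, has non-zero image in $(F^j/F^{j+1})\otimes\F_p$. Modulo
$F^{j+1}$,
$$ u^p=(1+p^{a+1}v)^p+p^{a+1}v'.$$
The first term is congruent to $1$ mod $p^{a+2}$. Hence $u^p-1$ is not
divisible by $p^{a+2}$.
\end{proof}

\subsection{Non-vanishing}
Here we use that the basic gerbe is equivariant under conjugation, and
localize as in Freed-Hopkins-Teleman \cite{FHT}.

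\begin{proposition}\label{prop:nonzero}
If $k>0$ is divisible by $q$, then $K^*_\tau(G)_{(p)}\not=0$.
\end{proposition}
\begin{proof}
Choose a regular element $t\in T_k$ of $p$-power order. Let
$\mathfrak p\subset R(T)$ be the kernel of evaluation at $t$. It is
contained in the maximal ideal $\mathfrak m$ generated by $p$ and the
augmentation ideal.

Let $T$ act on $G$ by conjugation. The fixed point set of $t$ is $T$.
The twisted equivariant $K$-theory of an orbit $T/S$ with $t\not\in S$
is an $R(S)$-module, and so vanishes at $\mathfrak p$. Hence
$K^*_{T,\tau}(G)_{\mathfrak p}\cong K^*_{T,\tau}(T)_{\mathfrak p}$.
By the formula for the equivariant 3-curvature in \cite{Me}, the
restriction of $\tau$ to $T$ is the element of
$H^1(T)\otimes H^2(BT)$ given by $\pm k$ times the basic inner product.
Thus $K^*_{T,\tau}(T)$ is computed by the cohomology of $T$ with local
coefficients $R(T)$, on which $\mu\in\Lambda$ acts as $e^{\pm k\mu}$.
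This cohomology is concentrated in the top degree, where it equals
$$R(T)/(e^{k\mu}-1,\ \mu\in\Lambda)=R(T_k).$$
Since $t\in T_k$, it is non-zero at $\mathfrak p$. So the finitely
generated $R(T)$-module $K^*_{T,\tau}(G)$ is non-zero at $\mathfrak p$,
and therefore also at $\mathfrak m$.

Suppose $S'\subset S$ are subtori of $T$, with $S'$ the kernel of a
character $e^\lambda$ of $S$. By the Gysin sequence, the cokernel of
$1-e^\lambda$ on $K^*_{S,\tau}(G)$ injects into $K^*_{S',\tau}(G)$. By
Nakayama's lemma, non-vanishing at $\mathfrak m$ passes from $S$ to
$S'$. After $r$ steps we reach the trivial group.
\end{proof}

\section{Gerbes over non-simply connected groups}\label{sec:main}

\subsection{Preliminaries}\label{subsec:prelim}
Let $G=\prod G_i$ be simply connected and $Z$ central. We will use the
following three observations.

First, the Serre spectral sequence of $G\to G/Z\to BZ$ gives an exact
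sequence of integral cohomology groups
\begin{equation}\label{eq:serre}
0\to H^3(BZ)\to H^3(G/Z)\to H^3(G)\to H^4(BZ).
\end{equation}
So twists whose levels vanish are flat. Moreover, an ordinary primitive
twist is determined by its levels. Indeed, by \eqref{eq:serre} for
$G\times G$, the difference of two such twists is a primitive element
of $H^3(BZ)$. It is thus a sum of pull-backs from cyclic factors of
$Z$, for which $H^3$ vanishes.

Second, the twisted $K$-theory of $G/Z$ at levels $k_i$ is annihilated
by each $c_{G_i}(k_i)$, hence by their greatest common divisor $c$.
This follows from Propositions \ref{prop:upper} and \ref{prop:prim}(a),
for the action of $G_i$ by translation.

Third, let $Z'$ be the Sylow $p$-subgroup of $Z$. The deck
transformations of $G/Z'\to G/Z$ are homotopic to the identity. This
covering therefore induces an isomorphism in $p$-local homology, and
hence in $p$-local $K$-theory with ordinary twists. By Remark
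\ref{rem:order}, only the elements of $Z'$ contribute $p$-torsion to
the formulas in our theorems. {\em When working at the prime $p$, we
may thus assume that $Z$ is a $p$-group.}

\subsection{The first non-vanishing level}
We will need the following obstruction, whose proof is given in
Appendix \ref{app:obs}.

\begin{lemma}\label{lem:obs}
Let $Z$ be a cyclic $2$-group in the center of $G$, projecting onto the
center of a factor $\SU(n)$ with $n$ a power of $2$. Let $\tau$ be an
ordinary twist on $G/Z$, with level $k$ on this factor and level zero
on all others. If $k\not=0$ is divisible by $2n$, then $\tau$ is not
orientable mod $2k_2/n$.
\end{lemma}

\begin{proposition}\label{prop:sigma}
Let $G$ be simple, and $Z$ the Sylow $p$-subgroup of its center. There
is a primitive twist $\sigma$ of level $q$ on $G/Z$, and it is
orientable mod $p$. Its grading is non-zero if and only if $p=2$ and
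$G=\SU(2^\nu)$.
\end{proposition}
\begin{proof}
Any primitive twist of level $q$ is orientable mod $p$. Indeed, its
$K$-theory is finite, and has non-zero $p$-torsion by Proposition
\ref{prop:nonzero} and Lemma \ref{lem:cover}. Now apply both assertions
of Proposition \ref{prop:prim}(b).

For a compact, connected Lie group $H$, the group $H^4(BH,\Z)$ consists
of the Weyl invariant, integer-valued quadratic forms on the integral
lattice (see \cite{He}). Its elements transgress to primitive classes
on $H$. So there is an ordinary primitive twist of level $k$ on $G/Z$
whenever $\frac k2\,\mu\cdot\mu\in\Z$ for all $\mu\in\exp^{-1}(Z)$. It
suffices to test one $\mu$ over each element of $Z$, or over a
generator if $Z$ is cyclic.

For the types $B_r$, $C_r\ (r\ge2)$, $D_r\ (r\ge4)$, $E_6$, $E_7$ the
values of $\frac12\mu\cdot\mu$ are, respectively,
$$ \tfrac12,\qquad \tfrac r4,\qquad \tfrac12\mbox{ and }\tfrac r8,\qquad
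\tfrac23,\qquad\tfrac34.$$
If $Z\not=\{1\}$, then $q$ is divisible by $2,4,8,3,4$ in these five
cases, so the condition holds for $k=q$. For $\SU(n)$ the value on a
generator is
$$\frac{n}{n_p}\cdot\frac{n_p-1}{2n_p}.$$
Since $q\ge n$, the condition holds for $k=q$ unless $p=2$ and $n=q$.

In this remaining case it holds for $k=2n$. The last map in
\eqref{eq:serre} takes the generator to $\pm c_2(\C^n)$, which is
$\binom n2$ times a generator of $H^4(BZ)=\Z/n$. Hence there is a
unique ordinary twist at each even level. Let $\tau$ be the one of
level $n$, so that $2\tau$ is primitive. If $\tau$ were primitive, it
would be orientable mod $2$. Then $2\tau$ would be orientable mod $4$
by Proposition \ref{prop:frob}, contradicting Lemma \ref{lem:obs}.

The failure of $\tau$ to be primitive is thus the element of order two
in $H^3(BZ\times BZ)=\Z/n$. If $w$ is the non-zero class in
$H^1(BZ,\Z/2)$, this element is
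$\on{Bock}(\on{pr}_1^*w\cdot\on{pr}_2^*w)$. By the addition law for
twists, $\sigma=(w,\tau)$ is primitive.
\end{proof}

\subsection{Primitive twists}
\begin{proof}[Proof of Theorem \ref{th:prim}]
There is a torus $S\subset H$ such that multiplication
$G/Z\times S\to H$ is a diffeomorphism. A primitive class of degree
three on a torus is zero, so $\tau$ is pulled back from $G/Z$. By the
K\"unneth formula we may therefore assume $H=G/Z$, now of any rank
$r\ge1$. We must show that $[\pt]$ has order $e$, and that
\begin{equation}\label{eq:goal}
K^*_\tau(G/Z)\cong\bigoplus_{z\in Z}\Z/\gcd(e,d(z))\otimes\Ex[r-1],
\end{equation}
where the summands may be shifted in degree. We work at a prime $p$,
with $Z$ a $p$-group, and put $m=c_p$. Let $o$ be the $p$-part of the
order of $[\pt]$. It divides $m$, and there is nothing to prove if
$m=1$.

Suppose $m>1$. Let $\sigma_i$ be the pull-back to $G/Z$ of the twist of
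Proposition \ref{prop:sigma} for the factor $G_i$, with level $q_i$. By
\eqref{eq:cp} we can write $k_i=a_iq_im/p$ with integers $a_i$, where
$a_i$ is prime to $p$ exactly if $c_i/c$ is. The twist
$$\sigma=\sum_i a_i\sigma_i$$
is primitive and orientable mod $p$. It is ordinary for odd $p$, and
its grading for $p=2$ is the character $w$. There are three cases.

If $\sigma$ is ordinary, then $\tau=(m/p)\sigma$, since both sides are
primitive and have the same levels. By Proposition \ref{prop:frob},
$\tau$ is orientable mod $m$. Hence $o=m$.

If $m=2$, then $\tau$ and $\sigma$ have the same pull-back to $G$. This
pull-back is orientable mod $2$, so its $2$-local $K$-theory is
non-zero. By Lemma \ref{lem:cover} and Proposition \ref{prop:prim}(b),
$o=2$.

Finally let $p=2$, $m\ge4$, and $w$ non-trivial. Then $2\sigma$ is
ordinary and orientable mod $2$, so $\tau=(m/4)(2\sigma)$ is orientable
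mod $m/2$. Suppose it were orientable mod $m$. Pull back to $G/Z'$,
where $Z'\subset Z$ is a cyclic subgroup on which $w$ is non-trivial.
For some $i$, the twist $a_i\sigma_i$ has non-zero grading on $G/Z'$.
Then $a_i$ is odd, $G_i=\SU(q_i)$, and $Z'$ projects onto the center of
$G_i$. Since $Z'$ is cyclic, $\sigma-a_i\sigma_i$ is ordinary on
$G/Z'$, so $(m/2)(\sigma-a_i\sigma_i)$ is orientable mod $m$.
Subtracting this from $\tau$, we find that $(m/2)a_i\sigma_i$ is
orientable mod $m$. This contradicts Lemma \ref{lem:obs}. By
Proposition \ref{prop:prim}(b) we conclude that $o=m/2$.

In all cases $o=e_p$. By Proposition \ref{prop:prim}(b), $e_p$
annihilates the $p$-torsion, and $\tau$ is orientable mod $e_p$. If
$|Z|<2^r$, the $p$-part of \eqref{eq:goal} now follows from Proposition
\ref{prop:cancel} and Lemma \ref{lem:E}(a).

The center of a simple group of rank $s$ has at most $s+1$ elements. So
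the only remaining case is $G/Z=\SO(3)^r$, with $p=2$. Here all $k_i$
are divisible by $4$, since the proof of Proposition \ref{prop:sigma}
shows that odd multiples of the level $2$ twist on $\SO(3)$ are not
primitive. Thus $e=\gcd(k_i/2)$ is even, and $d(z)=2$ for $z\not=1$.
Formula \eqref{eq:goal} follows from the K\"unneth formula and the
result for $\SO(3)$.
\end{proof}

\subsection{Simple groups}
\begin{proof}[Proof of Theorem \ref{th:simple}]
Again we work at a prime $p$, with $Z$ a $p$-group, and put $m=c_p$. We
may assume $m>1$, so that $q$ divides $k$. Note that $|Z|\le r+1<2^r$.
Pull back the twist $\sigma$ of Proposition \ref{prop:sigma} to $G/Z$.
Then
$$ \theta=\tau-(k/q)\sigma$$
has level zero, so it is flat. If $Z$ is cyclic then $H^3(BZ)=0$, and
the only other possibility is $Z=\Z/2\times\Z/2$. This leaves three
cases.

If $\theta=0$, then $\tau$ is primitive and Theorem \ref{th:prim}
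applies. We have $e=c$, unless $G/Z=\PSU(2^\nu)$. For that group $k/q$
must be even, so $4$ divides $c$ and $e=c/2$. Since $d(z)=2$ for the
generators $z$ of $Z$, the result agrees with (a).

If $\theta$ has non-zero grading, then $G/Z=\PSU(n)$ with $n=2^\nu$,
and $k/q$ is odd. So $m=2$, and $\tau-\theta$ is orientable mod $2$. By
Proposition \ref{prop:cancel} and Lemma \ref{lem:E}(c), the $2$-torsion
is $(\Z/2)^{n/2}\otimes\Ex[r-1]$. This again agrees with (a), since
$c/2$ is odd and $Z$ has $n/2$ generators.

If $\theta$ is ordinary and non-zero, then $G/Z=\PSO(4l)$. As
$(k/q)\sigma$ is the only ordinary primitive twist of level $k$, this
case occurs exactly when $\tau$ is not primitive. By Proposition
\ref{prop:frob}, $\tau-\theta$ is orientable mod $m$. Proposition
\ref{prop:cancel} and Lemma \ref{lem:E}(b) give $\Z/m\otimes\Ex[r-1]$,
in agreement with (b).
\end{proof}

\begin{example}
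For $\SU(n)/Z$, apart from the case of $\PSU(2^\nu)$, we obtain
$$ \cK=\Z/c\ \oplus\bigoplus_{p^a}
\big(\Z/\gcd(c,\,n_p/p^{a-1})\big)^{p^a-p^{a-1}},$$
summed over the prime powers $p^a>1$ dividing $|Z|$. Groups of this
shape were found for the charges of symmetric branes in \cite{GG1,GG2}.
For $\SO(2r+1)$ we have $\cK=\Z/c\oplus\Z/\gcd(c,2^r)$. For the adjoint
groups of type $E_6$ and $E_7$, the group $\cK$ is
$\Z/c\oplus(\Z/\gcd(c,27))^2$ and $\Z/c\oplus\Z/\gcd(c,8)$,
respectively.
\end{example}

\begin{remark}
In rank two, each of $K^0_\tau,K^1_\tau$ equals
$\Z/c\oplus(\Z/\gcd(c,3))^2$ for $\PSU(3)$, where $c=|k|/\gcd(k,2)$.
For $\SO(5)$ each equals $\Z/c\oplus\Z/\gcd(c,4)$, where
$c=|k|/\gcd(k,6)$. In particular the $p$-torsion has unbounded exponent
as $k$ varies, even for $p=|Z|$. Our proof is independent of the
spectral sequence calculations in \cite{MR,Ro}, and we do not claim
agreement with the groups stated there at this prime.
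\end{remark}

\begin{appendix}
\section{Proof of Lemma \ref{lem:obs}}\label{app:obs}
Put $n=2^\nu$ and $m=2k_2/n\ge4$, and suppose $\xi$ is an orientation
mod $m$. We use the classes $\beta_j,b_j,f_j$ of Section
\ref{subsec:koszul}, which are defined without any restriction on
$|Z|$. Let $*$ be the index of the representation $\wedge^{n/2}\C^n$.
Write the pull-back of $y_\xi$ to $G$ as $\sum a_j\beta_j$, plus terms
of higher degree in the exterior algebra, with $a_j\in\Z/m$. On each of
the other simple factors the twist is trivial and the $K$-theory is
torsion-free, so the Bockstein of $\xi$ vanishes there. Hence $a_j=0$
for the indices belonging to those factors.

We claim that $a_*$ is odd. Let $P=\C P^{n-1}$, with tautological line
bundle $L$ and base point $l_0$. For $l\in P$ and $u\in\on{U}(1)$, let
$u_l$ act as $u$ on $l$ and trivially on $l^\perp$. The formula
$g(l,u)=u_l\,u_{l_0}^{-1}$ defines a map $g:\,\Sigma P\to\SU(n)$ which
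is an isomorphism on $H^3$. It pulls back the odd class of
$\wedge^i\C^n$ to $\pm(Q_i-\on{rank}Q_i)$, where
$Q_i=L\otimes\wedge^{i-1}L^\perp$, and it annihilates products of odd
classes.

Define $\phi:\,K^0(P)\to\Z$ as the Euler characteristic
$\phi(Q)=\chi(P,Q^*\otimes L^{n/2})$. We have $Q_i^*=\Omega^{i-1}_P(i)$.
By Bott's formula, $\phi(1)=0$ and $\phi(Q_i)=\pm\delta_{i,n/2}$.
Applying $\phi$ to the formula in Example \ref{ex:susp} gives
$$ a_*=\pm\frac1m\,\phi(L^{\pm k})
=\pm\frac{k}{m\,(n-1)!}\prod_{i=1}^{n/2-1}(k^2-i^2)\pmod m.$$
The $2$-adic valuation of $(2^\nu-1)!$ is $2^\nu-1-\nu$. Since $2n$
divides $k$, the product has the same valuation as $((n/2-1)!)^2$,
namely $2^\nu-2\nu$. Finally $k/m$ has valuation $\nu-1$. So $a_*$ is
odd, as claimed.

Let $w$ be the unique character of $Z$ of order two. Taking
determinants shows that $\chi_j^{d_j}=1$. Hence, modulo $4$, each
$f_j=d_j(\chi_j-1)$ is either $0$ or $2(w-1)$. Now
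$\binom{n}{n/2}\equiv2$ mod $4$, while the other $\binom ni$ with
$0<i<n$ are divisible by $4$. Thus $f_*\equiv2(w-1)$, and $f_j\equiv0$
for the other indices belonging to $\SU(n)$.

For $j\not=*$, one of $b_j$ and $b_j-b_*$ therefore has image zero in
$K^0(BZ;\Z/4)$. Accordingly $\beta_j$ or $\beta_j-\beta_*$ is the
pull-back of a class in $K^1(G/Z;\Z/4)$, and the second alternative
occurs only for the other simple factors. Together with $y_\xi$, we
have found $r$ odd classes mod $4$ on $G/Z$. The linear parts of their
pull-backs to $G$ form a basis of the span of the $\beta_j$. So their
$2^r$ ordered products pull back to a basis of $K^*(G;\Z/4)$.

These products define a map of local systems over $BZ$, from a sum of
shifts of the constant system $KU/4$ to $KU^G/4$, which is an
equivalence on fibers. Taking sections, we see that $K^*(G/Z;\Z/4)$ is
a non-zero free module over $R(Z)/4$. But $f_*$ annihilates this
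module, because it vanishes in $K^0(G/Z)$, and $f_*$ is not zero in
$R(Z)/4$. This contradiction proves the Lemma.
\end{appendix}

\end{document}
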